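\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{Vol}
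\DeclareMathOperator{\supp}{supp}

\setlist[enumerate]{leftmargin=1cm}

\title[Null optimal transport in Lipschitz spacetimes]{Optimal transport on achronal boundaries and the null energy condition for Lipschitz metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalletti, Manini and Mondino characterized the null energy condition of a $C^2$ Lorentzian metric by a concavity property of the entropy power along optimal transport inside $C^2$ null hypersurfaces. We prove that this characterization holds for locally Lipschitz metrics, with the energy condition understood in the sense of distributions. The concavity holds, with the sharp exponent, on every achronal boundary: we assume no regularity of the hypersurface, no trace of the connection on it, and no non-branching of its generators. For the converse it is enough to test light-cones.
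\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The null energy condition (NEC) requires that $\Ric(V,V)\ge0$ for every null vector $V$. It is the curvature hypothesis of Penrose's singularity theorem and of Hawking's area theorem. Cavalletti, Manini and Mondino~\cite{CMM} proved that, for a $C^2$ metric in dimension $n$, it is equivalent to a condition in which no curvature appears. This condition, called $\NC^e(n)$, asks that the entropy power $\exp(-\Ent/(n-1))$ satisfy a concavity inequality when probability measures are transported along the generators of a $C^2$ null hypersurface.

The purpose of this paper is to prove the equivalence for locally Lipschitz metrics and on all achronal boundaries. Lipschitz metrics describe impulsive gravitational waves, thin shells and matched spacetimes, and in the H\"older scale they are the threshold below which standard causality theory breaks down~\cite{CG}. Achronal boundaries include event horizons and entire light-cones, which need not be $C^2$ even when the metric is smooth.

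\subsection*{Background on synthetic and distributional curvature bounds}
Timelike Ricci bounds were characterized through optimal transport by McCann~\cite{McCann} and Mondino--Suhr~\cite{MoSu}, and turned into a synthetic theory by Cavalletti--Mondino~\cite{CaMo}. In low regularity, distributional timelike bounds are known to imply synthetic ones for $C^1$ metrics (Braun--Calisti~\cite{BC}) and for Lipschitz metrics (Braun--S\'alamo Candal~\cite{BSC}). In Riemannian signature the two notions were shown to agree by Mondino--Ryborz~\cite{MR}.

In null directions there are three transport formulations, due to McCann~\cite{McCannNEC}, Ketterer~\cite{Ket} and Cavalletti--Manini--Mondino~\cite{CMM}. The last one was extended in~\cite{CMM2} to achronal sets in causal spaces, with the affine parameter and the reference measure given as additional data; see the survey~\cite{CMM3}, and~\cite{BGG} for the difficulty of defining an affine parameter in low regularity. It is shown in~\cite{CMM2} that, in a smooth spacetime, the NEC implies the synthetic condition on $\partial I^+(A)$ when $A$ is a compact achronal spacelike $C^2$ submanifold. To our knowledge, neither implication between the distributional NEC and $\NC^e(n)$ has been established for $C^1$ metrics, let alone Lipschitz ones.

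\subsection*{Challenges}
The natural strategy is to mollify the metric. Two obstacles arise that are absent from the timelike case.

First, being connected along a null hypersurface is not an open condition. After a perturbation of the metric there is in general no null hypersurface carrying the given transport, and a new one must be constructed.

Second, mollifying a Lipschitz metric at scale $\eps$ produces an error in the Ricci tensor that is bounded, but small only in an integral sense~\cite{CGHKS}. This suffices for measures that are spread out in spacetime. Ours live on a hypersurface, which may lie entirely in the region where the error has order one.

\subsection*{Main results}
Let $H=\partial I^+(A)$ be an achronal boundary, let $T$ be a future-directed timelike vector field, and let $\mm$ be the measure induced on $H$ by the form $\iota_T\vol_g$. A \emph{null-geodesic plan in $H$} is a probability measure $\nu$ on the null geodesics $\gamma:[0,1]\to H$; these are defined in Section~\ref{SS:plans}. Let $\mu_s$ be the law of $\gamma_s$ and put
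\begin{equation}\label{E:entropy}
\EE_\nu(s):=\Ent(\mu_s|\mm)+\int\log\frac{g(T,\dot\gamma_s)}{g(T,\dot\gamma_0)}\,\nu(\de\gamma),
\qquad
\UU_\nu(s):=\exp\Big(-\frac{\EE_\nu(s)}{n-1}\Big).
\end{equation}
Up to an additive constant, $\EE_\nu$ does not depend on $T$, and in the setting of~\cite{CMM} it is the entropy relative to the rigged measure (Remark~\ref{R:compatible}).

\begin{definition}[The $\NC^e(n)$ condition]\label{D:NCe}
An achronal boundary $H$ satisfies $\NC^e(n)$ if the following holds. Let $\mu_0,\mu_1\in\Prob(H)$ be compactly supported, admit a coupling concentrated on causally related pairs, and let at least one of them have finite entropy. Then there is a null-geodesic plan $\nu$ in $H$ from $\mu_0$ to $\mu_1$ such that
\begin{equation}\label{E:NCe}
\UU_\nu(s)\ge(1-s)\,\UU_\nu(0)+s\,\UU_\nu(1),\qquad\forall s\in[0,1].
\end{equation}
\end{definition}

\begin{theorem}\label{T:main}
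Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\ge3$, with $g$ locally Lipschitz. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g$ satisfies the NEC in the sense of distributions \textup(Definition~\ref{D:NEC}\textup).
\item Every achronal boundary satisfies $\NC^e(n)$.
\item For every $p\in M$, the requirement of Definition~\ref{D:NCe} holds on the light-cone $\partial I^+(p)$ with $\mu_0=\delta_p$.
\end{enumerate}
\end{theorem}

Condition (i) is local and every point has globally hyperbolic neighborhoods~\cite{Min}, so the theorem characterizes the NEC in any Lipschitz spacetime. The exponent $n-1$ is sharp, since equality holds in (iii) in Minkowski space. For $C^2$ metrics and hypersurfaces one recovers the inequality of~\cite[Th.~1.6]{CMM} and its converse~\cite[Sect.~8]{CMM}. We do not treat the weighted measures that are also allowed in~\cite{CMM}, nor the larger class $C^0\cap W^{1,2}_{loc}$ of Geroch--Traschen~\cite{GT}, and we make no claim of uniqueness of the plan.

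The implication (ii)$\Rightarrow$(iii) is trivial. The other two rest on three ingredients.

\subsubsection*{\textbf{A regularization adapted to $H$}}
Near almost every point of $H$, on its future side, the mollification error becomes asymptotically non-negative once it is averaged in the directions tangent to $H$. Its leading part is the variance of the null second fundamental form. The sign is that of the backreaction of high-frequency gravitational waves, found by Burnett~\cite{Bur} and Green--Wald~\cite{GW}. A correction of the metric of size $\eps^2$ then replaces the error by its average.

\subsubsection*{\textbf{An approximating hypersurface}}
We construct a nearby achronal hypersurface for the smooth metric, carrying almost the given measures, by a fixed point argument for a Monge problem with penalized marginals. Related problems appear in matching theory~\cite{NS} and in entropy-transport~\cite{LMS}. Our penalization depends on the logarithm of the height above $H$. This confines the transport to the layer in which the corrected metric is good.

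\subsubsection*{\textbf{Linearization on light-cones}}
As in~\cite{CMM}, the converse uses only light-cones. In place of Jacobi fields, we expand the entropy inequality at small scales, and absorb the nonlinear terms in the relative entropy with respect to the flat interpolation.

\subsection*{Plan of the paper}
Section~\ref{S:prelim} fixes the notation. Section~\ref{S:smooth} treats achronal hypersurfaces of smooth metrics. Sections~\ref{S:reg} and~\ref{S:approx} contain the first two ingredients, which are combined in Section~\ref{S:forward} to prove (i)$\Rightarrow$(ii). Section~\ref{S:converse} proves (iii)$\Rightarrow$(i).

\section{Conventions and preliminaries}\label{S:prelim}

\subsection{Lipschitz spacetimes}
The signature is $(-+\dots+)$, and causal curves are locally Lipschitz and future-directed. We use the following known facts. The sets $I^\pm(p)$ are open, and $p\ll q\le r$ or $p\le q\ll r$ implies $p\ll r$~\cite{CG}. If $g_j\to g$ locally uniformly, uniform limits of equi-Lipschitz $g_j$-causal curves are $g$-causal or constant~\cite{CG,Sam}. In a globally hyperbolic spacetime, $J^\pm(p)$ is closed, $J^+(K)\cap J^-(K')$ is compact for compact $K,K'$~\cite{Sam}, and there is a smooth Cauchy temporal function $t$~\cite{BS,Min}.

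We identify $M$ with $\R\times\Sigma$ through the flow of a smooth timelike field $T$ with $\de t(T)=1$, so that $T=\partial_t$. Norms, balls and lengths refer to an auxiliary product Riemannian metric. In a compact set, causal curves have bounded length.

For $0\ne\xi\in T_x\Sigma$, let $F(t,x,\xi)$ be the positive number $\tau$ for which $\tau T+\xi$ is null at $(t,x)$. The function $F$ is convex and positively homogeneous in $\xi$, and a curve $(t,\sigma)$ is causal if and only if $\dot t\ge F(t,\sigma,\dot\sigma)$ a.e. On compact sets $F$ is comparable to $|\xi|$, and if $\tilde F$ corresponds to a nearby metric $\tilde g$, then
\begin{equation}\label{E:F}
|\tilde F(t',x,\xi)-F(t,x,\xi)|\le C\big(|t'-t|+\|\tilde g-g\|_\infty\big)|\xi| .
\end{equation}

An achronal boundary $H=\partial I^+(A)$ is the graph $\{t=f(x)\}$ of a locally Lipschitz function on an open subset of $\Sigma$. By push-up, a causal curve with endpoints in $H$ is contained in $H$. By achronality, for every Lipschitz curve $\sigma$,
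\begin{equation}\label{E:achronal}
(f\circ\sigma)'\le F(f(\sigma),\sigma,\dot\sigma)\quad\text{a.e.}
\end{equation}
Where $H$ is differentiable, its tangent hyperplane is spacelike or null. We denote by $N_H$ the set where it is null, and by $L_p$, for $p\in N_H$, its future-directed null vector of unit norm. In a product chart $\mm=\sqrt{|\det g|}(f(x),x)\,\de x$. We identify measures on a graph with their projections to $\Sigma$.

\subsection{The distributional NEC}
The Christoffel symbols $\Gamma$ are locally bounded, so $\Ric=\partial\Gamma+\Gamma\Gamma$ belongs to $W^{-1,\infty}_{loc}$. It can be multiplied by Lipschitz functions and tested against compactly supported $W^{1,1}$ tensors.

\begin{definition}\label{D:NEC}
The metric $g$ satisfies the \emph{distributional NEC} if $\Ric(X,X)$ is a non-negative distribution for every locally defined Lipschitz null vector field $X$.
\end{definition}

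For $C^{1,1}$ metrics this is the definition of~\cite{KSV}. For $C^1$ metrics it is implied by that of~\cite{Graf}, which also constrains almost null fields.

\begin{lemma}\label{L:measure}
Under the distributional NEC, $\RR:=\Ric-\frac1n\Scal\,g$ is a tensor-valued Radon measure, and locally $|\RR|(B_r(x))\le Cr^{n-1}$. For $|\RR|$-a.e.\ $x$, the density $\de\RR/\de|\RR|$ is non-negative on the null cone at $x$.
\end{lemma}

\begin{proof}
Take a local Lipschitz orthonormal frame $X_0,\dots,X_{n-1}$, and for $0\neq z\in\R^{n-1}$ set $X(z):=|z|X_0+z^iX_i$. Each $\RR(X(z),X(z))=\Ric(X(z),X(z))$ is a non-negative Radon measure. Testing it against a cut-off function gives the bound $Cr^{n-1}$ on balls. Finitely many of the tensors $X(z)\otimes X(z)$ span the trace-free symmetric tensors, which gives the first two claims. The last one follows by letting $z$ range over a countable dense set.
\end{proof}

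\subsection{Null geodesics and entropy}\label{SS:plans}
A \emph{null geodesic} is a $C^{1,1}$ curve $\gamma:[0,1]\to M$, constant or with future-directed null velocity, such that for a.e.\ $s$, in local coordinates:
\begin{enumerate}[label=(G\arabic*)]
\item $-\ddot\gamma_s$ lies in the closed convex hull of the essential values of $x\mapsto\Gamma_x(\dot\gamma_s,\dot\gamma_s)$ on every neighborhood of $\gamma_s$;
\item if $\gamma_s$ is a Lebesgue point of $\partial g$, then $\ddot\gamma_s+\Gamma_{\gamma_s}(\dot\gamma_s,\dot\gamma_s)=0$, where $\Gamma$ is given its Lebesgue value.
\end{enumerate}
Condition (G1) says that $\gamma$ is a Filippov solution of the geodesic equation, the usual notion for Lipschitz metrics~\cite{LLS}. For $g\in C^1$, both conditions reduce to the classical equation. In a compact set, (G1) gives $|\ddot\gamma|\le C|\dot\gamma|^2$. Hence $|\dot\gamma|$ is comparable to the length of $\gamma$, and
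\begin{equation}\label{E:ratio}
\Big|\log\frac{g(T,\dot\gamma_s)}{g(T,\dot\gamma_0)}\Big|\le C\,\mathrm{length}(\gamma).
\end{equation}
For constant curves the ratio is defined to be $1$. As usual, $\Ent(\mu|\mm)=\int\rho\log\rho\,\de\mm$ if $\mu=\rho\,\mm$, and $\Ent(\mu|\mm)=+\infty$ if $\mu\not\ll\mm$.

\begin{remark}\label{R:compatible}
Suppose that $\mu_s\ll\mm$. For $\nu$-a.e.\ non-constant $\gamma$, the hypersurface $H$ is differentiable at $\gamma_s$ and $\dot\gamma_s$ is normal to it. Replacing $T$ by $T'$ therefore multiplies $\mm$ at $\gamma_s$ by $g(T',\dot\gamma_s)/g(T,\dot\gamma_s)$, and changes $\EE_\nu(s)$ by a quantity that does not depend on $s$. Similarly, if $g$ and $H$ are $C^2$ and $L$ is a null-geodesic vector field, the rigged measure of~\cite{CMM} is $\vol_L=\mm/|g(T,L)|$. Since $\dot\gamma$ is a constant multiple of $L$ along each $\gamma$, the difference $\EE_\nu(s)-\Ent(\mu_s|\vol_L)$ is constant. Inequality~\eqref{E:NCe} is not affected by such constants.
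\end{remark}

\section{Achronal hypersurfaces of smooth metrics}\label{S:smooth}

In this section $g$ is smooth near a compact set $W\subset\R\times\Sigma$, with $T$ timelike and $t$ temporal. We let $H$ be the graph of a Lipschitz function $\psi$ over an open set, and assume that $H$ is contained in the interior of $W$ and is achronal there. The next result adapts~\cite[Th.~7.3]{CMM} to such hypersurfaces. The regularity argument is of a familiar kind, see~\cite{CDGH,FM}.

\begin{proposition}\label{P:smooth}
Let $\mu_0,\mu_1\in\Prob(H)$ have finite entropy and admit a coupling concentrated on pairs joined by a null geodesic in $H$. Then there is a null-geodesic plan $\nu$ in $H$ from $\mu_0$ to $\mu_1$ such that, with $K(s):=\int\Ric(\dot\gamma_s,\dot\gamma_s)^-\,\de\nu$,
\begin{align}
\UU_\nu(s)&\ge(1-s)\UU_\nu(0)+s\,\UU_\nu(1)-C\int_0^1K,\label{E:smooth1}\\
\UU_\nu(s)&\ge c\,\big((1-s)\UU_\nu(0)+s\,\UU_\nu(1)\big).\label{E:smooth2}
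\end{align}
The constant $c>0$ depends only on $n$ and $\sup K$. The constant $C$ is uniform over metrics that are $C^0$-close to a fixed one and have uniformly bounded first derivatives.
\end{proposition}

\begin{proof}
\textbf{Step 1} (Generators). A \emph{generator} is a maximal non-constant null geodesic contained in $H$. For small $\delta>0$, let $H_\delta$ be the $\sigma$-compact set of points $p$ lying on a null geodesic in $H$ along which $t$ ranges over $[t(p)-\delta,t(p)+\delta]$. Near such a point, $H$ lies below the future light-cone of the initial point of this segment and above the past light-cone of its final point. The two cones are tangent at $p$ and have locally uniform $C^2$ bounds there. Hence, for $x$ in the projection of $H_\delta$ and $x'$ near $x$,
\[
|\psi(x')-\psi(x)-\de\psi_x(x'-x)|\le C_\delta|x'-x|^2 .
\]
It follows that $p$ lies on only one generator, and that $\de\psi$, and with it the direction of the generator, is locally Lipschitz on $H_\delta$. By Whitney's extension theorem, each set $H_\delta\cap\{t=t_0\}$ is locally contained in a spacelike $C^{1,1}$ submanifold $S$ of codimension two to which the generators are normal. Let $\ell$ be the corresponding Lipschitz null normal field of $S$, and put $\Psi(y,r):=\exp_y(r\ell(y))$.

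Using countably many $(\delta,t_0,S)$, we split the generators into countably many disjoint Borel families of the form $\{\Psi(y,r):r\in I_y\}$, $y\in Y\subset S$. Since $\Psi$ is locally Lipschitz, the endpoints of the generators form an $\mm$-null set.

\textbf{Step 2} (Densities). For a.e.\ $y\in Y$, the field $\ell$ is differentiable at $y$ and its Weingarten map is symmetric. The derivatives of $\Psi$ along an orthonormal basis of $T_yS$ are Jacobi fields orthogonal to $\partial_r\Psi$. Let $a_y(r)$ be their determinant modulo $\partial_r\Psi$, with $a_y(0)=1$.

For a.e.\ $y$, the function $a_y$ does not vanish in the interior of $I_y$. Indeed, fix rationals $r_0<0<r_1$ and $\delta'>0$, and let $Y'$ be the set of $y$ with $\Psi(y,[r_0,r_1])\subset H_{\delta'}$. By Step 1 and Gronwall's lemma, two generators issuing from nearby points $y,y'\in Y'$ stay at a distance comparable to $|y-y'|$. So $a_y\neq0$ on $(r_0,r_1)$ whenever $y$ is a density point of $Y'$ at which $\ell$ is differentiable.

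The Raychaudhuri equation now gives
\begin{equation}\label{E:Ray}
(\log a_y)''+\frac{((\log a_y)')^2}{n-2}\le-\Ric(\partial_r\Psi,\partial_r\Psi).
\end{equation}
By the area formula, on each family $\mm=\Psi_\sharp\big(|g(T,\partial_r\Psi)|\,a_y(r)\,\de r\,\de\mathcal H^{n-2}(y)\big)$.

\textbf{Step 3} (The plan). Outside the generators the given coupling is diagonal, and there we use constant curves. On each family, $\mu_0$ and $\mu_1$ have the same image on $Y$. Their conditional measures are absolutely continuous and have a coupling concentrated on $\{r\le r'\}$. So the monotone rearrangement $R_y$ between them satisfies $R_y(r)\ge r$ and $0<R_y'(r)<\infty$ almost surely. Let $\nu$ be carried by the geodesics $\gamma_s=\Psi(y,r_s)$, where $r_s=(1-s)r+sR_y(r)$.

If $\rho_s$ is the density of $\mu_s$, the change of variables formula shows that, for each $s$ and $\nu$-a.e.\ $\gamma$,
\[
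\log\Big(\rho_s(\gamma_s)\frac{g(T,\dot\gamma_s)}{g(T,\dot\gamma_0)}\Big)=\lambda_\gamma(s):=\log\rho_0(\gamma_0)-\log\frac{a_y(r_s)}{a_y(r)}-\log\big(1-s+sR_y'(r)\big).
\]
Outside the generators we put $\lambda_\gamma\equiv\log\rho_0(\gamma_0)$. By~\eqref{E:Ray} and the inequality $\frac{A^2}{n-2}+B^2\ge\frac{(A+B)^2}{n-1}$,
\[
\lambda_\gamma''\ge\frac{(\lambda_\gamma')^2}{n-1}+\Ric(\dot\gamma,\dot\gamma).
\]
Thus $\EE_\nu=\int\lambda_\gamma\,\de\nu$ is finite and semiconvex on $[0,1]$. By Jensen's inequality, $\EE_\nu''\ge(\EE_\nu')^2/(n-1)-K$ in the sense of distributions, that is, $\UU_\nu''\le K\,\UU_\nu/(n-1)$. Moreover $\UU_\nu\le C$, by~\eqref{E:ratio} and because $\mm(H)\le C$. This gives~\eqref{E:smooth1}. Comparison with hyperbolic sines gives~\eqref{E:smooth2}.
\end{proof}

\section{Regularization of the metric near a hypersurface}\label{S:reg}

In this section $g$ is Lipschitz and satisfies the distributional NEC, $H$ is an achronal boundary, and $W\subset M$ is compact. All coordinate systems are obtained from finitely many product charts by changes of variables ranging in a compact family, so that constants are uniform.

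\subsection{Mollification}
Near $W$, let $P_\eps$ act on tensors by convolution with an even non-negative kernel in finitely many charts, followed by a partition of unity. In any coordinates,
\[
P_\eps S(x)=\int\mathcal K(x,x',\eps)\,S(x+\eps x')\,\de x',\qquad\mathcal K(x,x',0)=\rho(x,x')\,\mathrm{Id},
\]
where $\mathcal K$ is smooth up to $\eps=0$ and supported in $|x'|\le r_0$, and $\rho(x,\cdot)$ is a probability density. On smooth tensors, $P_\eps-\mathrm{Id}=O(\eps^2)$. Put $g_\eps:=P_\eps g$. Then $|g_\eps-g|\le C\eps$, $|\partial g_\eps|\le C$, and
\begin{equation}\label{E:Gamma}
\Gamma(g_\eps)(x)=\int\rho(x,x')\,\Gamma(x+\eps x')\,\de x'+O(\eps).
\end{equation}

We shall blow up at scale $\eps$ around the origin of a coordinate system, and mark rescaled objects with a hat. With $\eta:=g(0)$,
\[
\hat g(x):=g(\eps x)=\eta+\eps h(x),\qquad h(0)=0,\quad|\partial h|\le C .
\]
Curvature components are multiplied by $\eps^2$. Write $(S*\rho)(x):=\int\rho(0,x')S(x+x')\,\de x'$. The rescaled operator $P_\eps$ differs from $S\mapsto S*\rho$ by a smooth kernel of size $O(\eps(1+|x|))$. Hence
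\begin{equation}\label{E:blow1}
\hat g_\eps=\eta+\eps\,h*\rho+\eps^2q,\qquad|q(x)|\le C(1+|x|)\Big(1+\sup_{B_{r_0}(x)}|h|\Big),
\end{equation}
with $q$ bounded in every $C^k$ on bounded sets. Let $\Ric'$ be the linearization of the Ricci tensor at $\eta$, and let $^\circ$ denote trace-free parts. Then
\begin{equation}\label{E:blow2}
\hat\RR=\eps\,\Ric'(h)^\circ+\eps^2(B_0+\partial B_1),
\end{equation}
where $B_0,B_1$ are bounded on bounded sets, uniformly in $\eps$.

\begin{lemma}\label{L:Q}
The tensor $Q_\eps:=\Ric(g_\eps)^\circ-P_\eps\RR$ satisfies $|\partial^kQ_\eps|\le C_k\eps^{-k}$ for all $k\ge0$. If $V\in T_xM$ and $|g(V,V)|\le C\eps|V|^2$, then
\begin{equation}\label{E:PR}
P_\eps\RR(V,V)\ge-C\eps^{1-n}|\RR|(B_{C\eps}(x))\,|V|^2\ge-C|V|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{E:blow1} and~\eqref{E:blow2}, both terms of $\hat Q_\eps$ equal $\eps\Ric'(h*\rho)^\circ+O(\eps^2)$ in $C^k(B_1)$. This proves the first claim. At every point of $B_{C\eps}(x)$, the vector $V$ is within $C\eps|V|$ of the null cone. So~\eqref{E:PR} follows from Lemma~\ref{L:measure}.
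\end{proof}

\subsection{The sign of the averaged error}
For $p\in N_H\cap W$, \emph{adapted coordinates} are affine coordinates $(u,v,y^1,\dots,y^{n-2})$ in a product chart, centered at $p$, such that $g(p)=-2\,\de u\,\de v+|\de y|^2$, the vector $\partial_v$ is a positive multiple of $L_p$, and $\partial_u+\partial_v$ is a positive multiple of $T$. Then $T_pH=\{u=0\}$, and we call $z:=(v,y)$ the tangential variables. Fix a smooth radial probability density $\varphi_1$ supported in the unit ball of $\R^{n-1}$. Put $\varphi_R(z):=R^{1-n}\varphi_1(z/R)$ and
\[
\langle S\rangle_R(x):=\int S\big(x+\eps(0,z)\big)\,\varphi_R(z)\,\de z .
\]
The linearized Ricci tensor in the direction $\partial_v$ involves only tangential derivatives:
\begin{equation}\label{E:A}
A(h):=\Ric'(h)(\partial_v,\partial_v)=-\tfrac12\Delta_yh_{vv}-\tfrac12\partial_v^2h_{ii}+\partial_v\partial_ih_{vi}.
\end{equation}
Here and below $i,j$ index the variables $y$, and repeated indices are summed.

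Fix a constant $\Lambda_0$ so large that, for $w\ge\Lambda_0\eps$ small, the point $p+wT$ has $u\ge(r_0+4)\eps$, and the ball around it appearing in~\eqref{E:PR} does not meet $H$.

\begin{proposition}\label{P:sign}
For every $\Lambda>\Lambda_0$ and $\delta>0$ there is $R\ge1$ with the following property. For $\mm$-a.e.\ $p\in N_H\cap W$, in adapted coordinates at $p$,
\[
\liminf_{\eps\to0}\ \big\langle Q_\eps(\partial_v,\partial_v)\big\rangle_R(p+w_\eps T)\ge-\delta\qquad\text{whenever }\Lambda_0\eps\le w_\eps\le\Lambda\eps .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1} (Blow-up). At $\mm$-a.e.\ $p\in H$ the restriction $g|_H$ is differentiable, by Rademacher's theorem, and
\begin{equation}\label{E:density}
|\RR|(B_r(p)\setminus H)=o(r^{n-1}),
\end{equation}
by the density theorem for Radon measures~\cite[Th.~2.56]{AFP}. Fix such a $p$ in $N_H$. Then $g(x)=\eta+\ell(x)+O(|u|)+o(|x|)$ with $\ell$ linear. We remove $\ell$ by a quadratic change of coordinates. By Lemma~\ref{L:Q}, this changes the average under consideration by $o(1)$. After blowing up, $|h|\le C|u|+o(1)$ locally uniformly.

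Let $(u_\eps,z_\eps)$ be the rescaled position of $p+w_\eps T$. Put $\phi(u,z):=\varphi_0(u-u_\eps)\varphi_R(z-z_\eps)$, where $\varphi_0$ is a smooth probability density supported in $(-r_1,r_1)$ and $r_1<1$. By Lemma~\ref{L:Q}, $\eps^{-2}\int\phi\,\hat Q_\eps(\partial_v,\partial_v)$ differs from the average in the statement by at most $Cr_1+o(1)$. We fix $r_1$ so that $Cr_1\le\delta/2$.

From now on $C$ may depend on $\Lambda$ and $r_1$, but not on $p$, $R$ or $\eps$. The symbols $O_R$ and $o$ refer to $\eps\to0$ with $R$ fixed. It suffices to prove that, for large $R$,
\begin{equation}\label{E:goal}
\eps^{-2}\int\phi\,\hat Q_\eps(\partial_v,\partial_v)\,\de x\ge-CR^{-1/2}-o(1).
\end{equation}
Let $\tilde\phi$ be defined by $\int\tilde\phi\,S=\int\phi\,(S*\rho)$ for all $S$. Both $\phi$ and $\tilde\phi$ satisfy
\begin{equation}\label{E:test}
|\phi|+|\nabla\phi|\le CR^{1-n},\qquad|\nabla_z\phi|\le CR^{-n},\qquad|\nabla^2_z\phi|\le CR^{-n-1}.
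\end{equation}
Their supports lie in the box $Z:=\{1\le u\le C\Lambda,\ |z|\le4R\}$. For small $\eps$, the box is disjoint from the rescaled $H$, and $|h|\le C$ on it. By~\eqref{E:density},
\begin{equation}\label{E:small}
|\hat\RR|(Z)=o(\eps).
\end{equation}
Choose a cut-off function $\omega=\omega_0(u)\,\omega_1(z/R)$, supported in $Z$ and equal to $1$ near the $r_0$-neighborhood of $\supp\phi$. Put $h^c:=\omega h$, so that $\|h^c\|_{H^1}\le CR^{(n-1)/2}$.

\textbf{Step 2} (An almost geodesic, almost expansion-free direction). Write
\[
k:=h^c_{vv},\qquad b_i:=h^c_{vi},\qquad\vartheta:=\tfrac12\partial_vh^c_{ii}-\dv_yb,
\]
so that $A(h^c)=-\frac12\Delta_yk-\partial_v\vartheta$. With $\lambda:=R^{-1/2}$, define on $\R^n$
\[
N:=\lambda^2(1-\partial_u^2),\qquad G:=(N-\Delta_z)^{-1},\qquad\tau:=G\big(\vartheta-\tfrac12\partial_vk\big),\qquad\xi:=\nabla_y\tau-b .
\]
The operator $\nabla_z^2G$ has symbol bounded by $1$. Therefore
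\begin{equation}\label{E:xi}
\|\xi\|_{H^1}\le CR^{(n-1)/2}.
\end{equation}
For fixed $R$, elliptic regularity shows that $\xi$ is bounded in $W^{1,m}$ for every $m\in(1,\infty)$, hence in $L^\infty$, uniformly in $\eps$. Define
\begin{equation}\label{E:first}
\begin{aligned}
a^1_i&:=\partial_v\xi_i+\partial_vb_i-\tfrac12\partial_ik=\partial_i\big(\partial_v\tau-\tfrac12k\big),\\
\chi^1_{ij}&:=\partial_j\xi_i+\tfrac12(\partial_vh^c_{ij}+\partial_jb_i-\partial_ib_j)=\partial_i\partial_j\tau+\tfrac12(\partial_vh^c_{ij}-\partial_jb_i-\partial_ib_j),
\end{aligned}
\end{equation}
and $\theta^1:=\tr\chi^1=\Delta_y\tau+\vartheta$. The matrix $\chi^1$ is symmetric, and $\dv_ya^1-\partial_v\theta^1=A(h^c)$. Applying $N-\Delta_z$ to $\theta^1$ and $a^1$, one finds
\[
\theta^1=GN\vartheta+G\partial_vA(h^c),\qquad a^1=-\tfrac12GN\nabla_yk-G\nabla_yA(h^c).
\]
We claim that
\begin{equation}\label{E:thetaa}
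\|\theta^1\|_{L^2}+\|a^1\|_{L^2}\le\big(CR^{-1/2}+o(1)\big)R^{(n-1)/2}.
\end{equation}
Let $\varsigma$ be the frequency dual to $u$. The symbol of $GN\nabla_z$ is at most $\frac\lambda2(1+\varsigma^2)^{1/2}$, so the terms containing $N$ have norm at most $C\lambda\|h^c\|_{H^1}$. Next, by~\eqref{E:A}, the difference $A(h^c)-\omega A(h)$ is supported in $Z$ and bounded by $C/R$. As $G\nabla_z$ has symbol at most $1/\lambda$, this difference contributes at most $C(\lambda R)^{-1}R^{(n-1)/2}$. Finally, by~\eqref{E:blow2} and~\eqref{E:small}, $\omega A(h)\to0$ in $W^{-1,m}$ for $1<m<\frac n{n-1}$, while $\omega A(h)$ is bounded in $W^{-1,4}$. Hence $G\nabla_z(\omega A(h))$ tends to $0$ in $L^m$ and is bounded in $L^4$, so it tends to $0$ in $L^2$. This proves~\eqref{E:thetaa}.

\textbf{Step 3} (A weak Raychaudhuri identity). For a smooth metric and any vector field $X$,
\[
\Ric(X,X)=\dv\big(\nabla_XX-(\dv X)X\big)+(\dv X)^2-\tr(\nabla X\circ\nabla X).
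\]
After integration against a test function, the right-hand side contains only first derivatives. By approximation, the integrated identity holds for Lipschitz metrics and $X\in W^{1,m}$, $m>n$. Suppose that $X$ is null. Complete it to a null frame $(X,\bar X,e_i)$ and write
\[
\nabla_XX=\kappa X+a_ie_i,\qquad\nabla_{e_j}X=\zeta_jX+\chi_{ij}e_i,\qquad\theta:=\tr\chi .
\]
Since $\nabla X$ takes values in $X^\perp$, we have $\dv X=\kappa+\theta$ and $\tr(\nabla X\circ\nabla X)=\kappa^2+2a\cdot\zeta+\tr\chi^2$. Thus, for any test function $\phi$,
\begin{equation}\label{E:weakRay}
\int\phi\Ric(X,X)\,\de\!\vol=\int\Big(\theta\,X\phi-a_i\,e_i\phi+\phi\,\big(2\kappa\theta+\theta^2-2a\cdot\zeta-\tr\chi^2\big)\Big)\de\!\vol .
\end{equation}

Apply this to $\hat g$, to the test function $\tilde\phi$, and to the $\hat g$-null field $X=\partial_v+\eps\xi_i\partial_i+X^u\partial_u$, where $X^u=O(\eps)$ is determined by $\hat g(X,X)=0$. Choose the frame as a smooth function of $(\eps h,\eps\xi)$ that equals $(\partial_v,\partial_u,\partial_i)$ at the origin. Up to errors $O\big(\eps^2(1+|\xi|)(1+|\nabla\xi|)\big)$, the linearized Christoffel symbols give
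\[
a=\eps a^1,\qquad\chi=\eps\chi^1,\qquad\theta=\eps\theta^1,\qquad|\kappa|+|\zeta|\le C\eps .
\]
So the right-hand side of~\eqref{E:weakRay} equals
\[
\eps\int(\theta^1\partial_v\tilde\phi-a^1\cdot\nabla_y\tilde\phi)-\eps^2\int\tilde\phi\,|\chi^1|^2+\eps^2\,\mathrm{Err}+O_R(\eps^3),
\]
where
\begin{align*}
|\mathrm{Err}|\le{}&C\int|\nabla_z\tilde\phi|\,(1+|\xi|)(1+|\nabla\xi|)\\
&+C\int(|\tilde\phi|+|\nabla\tilde\phi|)\,(|\theta^1|+|a^1|)\,(1+|\xi|+|\theta^1|).
\end{align*}
By~\eqref{E:test}, \eqref{E:xi}, \eqref{E:thetaa} and the Cauchy--Schwarz inequality, $|\mathrm{Err}|\le CR^{-1/2}+o(1)$. Writing $\approx$ for equality up to $(CR^{-1/2}+o(1))\eps^2$, we have shown that
\begin{equation}\label{E:rough}
\int\tilde\phi\,\Ric(\hat g)(X,X)\,\de\!\vol\approx\eps\int\tilde\phi\,A(h)-\eps^2\int\tilde\phi\,|\chi^1|^2 .
\end{equation}

The same computation applies to $\hat g_\eps$, to $\phi$, and to the $\hat g_\eps$-null field $X'$ built from $\xi*\rho$. By~\eqref{E:blow1}, the quantities~\eqref{E:first} are then replaced by their convolutions with $\rho$, up to $O_R(\eps)$, and $A(h)$ is replaced by $A(h)*\rho+\eps A(q)$. Since $|q|\le CR$ on $\supp\phi$, integration by parts and~\eqref{E:test} give $|\int\phi A(q)|\le C/R$. Therefore
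\begin{equation}\label{E:mollified}
\int\phi\,\Ric(\hat g_\eps)(X',X')\,\de\!\vol\approx\eps\int\tilde\phi\,A(h)-\eps^2\int\phi\,|\chi^1*\rho|^2 .
\end{equation}

\textbf{Step 4} (Conclusion). As $X$ and $X'$ are null, the Ricci tensors in~\eqref{E:rough} and~\eqref{E:mollified} may be replaced by their trace-free parts. On $Z$, the measure $\hat\RR$ has mass $o(\eps)$. On $\supp\phi$, we have $|\Ric(\hat g_\eps)^\circ|=o(\eps)$, by~\eqref{E:small} and Lemma~\ref{L:Q}. The fields $X,X'$ differ from $\partial_v$, the volume densities from $1$, and the kernel of $P_\eps$ from $\rho$, by $O_R(\eps)$. So the left-hand side of~\eqref{E:mollified} minus that of~\eqref{E:rough} is $\int\phi\,\hat Q_\eps(\partial_v,\partial_v)+o(\eps^2)$. We conclude that
\[
\int\phi\,\hat Q_\eps(\partial_v,\partial_v)\approx\eps^2\int\phi\,\big(|\chi^1|^2*\rho-|\chi^1*\rho|^2\big).
\]
The right-hand side is non-negative by Jensen's inequality, and~\eqref{E:goal} follows.
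\end{proof}

\subsection{The corrected metric}

\begin{proposition}\label{P:corrected}
For every $\Lambda>\Lambda_0$ and $\delta>0$ there is a constant $C_*$ with the following property. For every $\alpha>0$ there are a compact set $E\subset N_H\cap W$ with $\mm((N_H\cap W)\setminus E)<\alpha$, and smooth metrics $\tilde g_\eps$ near $W$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tilde g_\eps-g_\eps=O(\eps^2)$ and $\partial(\tilde g_\eps-g_\eps)=O(\eps)$;
\item for small $\eps$, $\Ric(\tilde g_\eps)(V,V)\ge-C_*|V|^2$ for all $\tilde g_\eps$-null vectors $V$ over $W$;
\item if $p\in E$, $\Lambda_0\eps\le w_\eps\le\Lambda\eps$, and $V_\eps$ is a $\tilde g_\eps$-null vector at $p+w_\eps T$ with $V_\eps\to L_p$, then $\liminf_{\eps\to0}\Ric(\tilde g_\eps)(V_\eps,V_\eps)\ge-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R$ from Proposition~\ref{P:sign}, with a small multiple of $\delta$ in place of $\delta$. Let $\mathcal N$ be the radial solution of $\Delta\mathcal N=\delta_0-\varphi_R$ on $\R^{n-1}$ that vanishes for $|z|\geq R$. It is integrable.

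Let $\beta>0$ be small. Adapted frames range in a compact set. So we can choose $E$ as a finite union of disjoint compact sets $E_l$ such that~\eqref{E:density} and Proposition~\ref{P:sign} hold at all their points, each $E_l$ lies in one product chart, and all points of $E_l$ have adapted frames within $\beta$ of a fixed one. In the affine coordinates of this fixed frame, define
\[
\psi_l(x):=\eps^2\int\mathcal N(z)\,Q_\eps(\partial_v,\partial_v)\big(x+\eps(0,z)\big)\,\de z,\qquad\Pi_l:=2\,\de v^2+\frac2{n-2}|\de y|^2 .
\]
By Lemma~\ref{L:Q}, $|\partial^k\psi_l|\le C_R\,\eps^{2-k}$ for $k\le2$. By~\eqref{E:A},
\begin{equation}\label{E:corrector}
A(\psi_l\Pi_l)=-\Delta_z\psi_l=\langle Q_\eps(\partial_v,\partial_v)\rangle_R-Q_\eps(\partial_v,\partial_v).
\end{equation}
Take cut-off functions $\omega_l$, independent of $\eps$, with disjoint supports and equal to $1$ near $E_l$. Set $\tilde g_\eps:=g_\eps+\sum_l\omega_l\psi_l\Pi_l$. Then (a) holds.

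Since $|\partial^2g_\eps|\le C/\eps$, for $\tilde g_\eps$-null unit vectors $V$ we have
\[
\Ric(\tilde g_\eps)(V,V)=P_\eps\RR(V,V)+Q_\eps(V,V)+\sum_l\omega_l\Ric'(\psi_l\Pi_l)(V,V)+O(\eps),
\]
where $\Ric'$ is the linearization at the constant metric given by the value of $g$ at the base point. Lemma~\ref{L:Q} yields (b), with $C_*$ depending on $R$ but not on $\alpha$ or $\beta$.

In the situation of (c), the first term is at least $-o(1)$, by~\eqref{E:PR} and~\eqref{E:density}. Passing between the fixed frame and the adapted frame at $p$ changes the next two terms, and the average in~\eqref{E:corrector}, by at most $C_R\beta$. So, by~\eqref{E:corrector}, the sum of these two terms equals $|\partial_v|^{-2}\langle Q_\eps(\partial_v,\partial_v)\rangle_R$, computed in adapted coordinates at $p$, up to $C_R\beta+o(1)$. For small $\beta$, Proposition~\ref{P:sign} gives (c).
\end{proof}

By (a), there is a constant $C_0$, depending only on $g$ and $W$, such that for small $\eps$
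\begin{equation}\label{E:C0}
|\tilde g_\eps-g|\le C_0\eps,\qquad|\partial\tilde g_\eps|\le C_0 .
\end{equation}

\section{Optimal transport inside approximating hypersurfaces}\label{S:approx}

Let $H=\{t=f(x)\}$ and $\mu_0,\mu_1$ be as in Definition~\ref{D:NCe}. The set $D:=J^+(\supp\mu_0)\cap J^-(\supp\mu_1)$ is compact and contained in $H$. Choose a compact domain $\Omega$ with smooth boundary, inside the domain of $f$, whose interior contains the projections of $D$ and of the two supports. Put
\[
W:=\{(t,x):x\in\Omega,\ |t-f(x)|\le1\},\qquad W_{j,\eps}:=\{(t,x)\in W:e^{j/2}\eps\le t-f(x)\le e^{4j}\eps\}.
\]
If $\mu_i$ has finite entropy, let $\mu_i^\eps:=\mu_i$. Otherwise, let $\mu_i^\eps$ be a measure on $\Omega$ with bounded density that can be coupled to $\mu_i$ by moving points a distance at most $\eps$.

\begin{proposition}\label{P:approx}
There is a constant $C$ with the following property. Let $j\ge C$, and let $\tilde g_\eps$ be smooth metrics satisfying~\eqref{E:C0}. For all small $\eps$ there are a Lipschitz function $\psi$ on $\Omega$, a Borel set $\Omega'\subset\Omega$, and probability measures $\tilde\mu_i=\varrho_i\mu_i^\eps$ concentrated on $\Omega'$, such that:
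\begin{enumerate}[label=\textup{(\alph*)}]
\item $0\le\varrho_i\le2$ and $\int|\varrho_i-1|\,\de\mu^\eps_i\le Cj^{-1/2}$;
\item the part $\tilde H$ of the graph of $\psi$ in the interior of $W$ is $\tilde g_\eps$-achronal there, and the lifts of $\tilde\mu_0,\tilde\mu_1$ to $\tilde H$ have a coupling concentrated on pairs joined by $\tilde g_\eps$-null geodesics in $\tilde H$;
\item every $\tilde g_\eps$-null curve in $\tilde H$ with endpoints above $\Omega'$ lies in $W_{j,\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The measures $\mu_0^\eps$ and $\mu_1^\eps$ give equal mass to each of the finitely many components of $\Omega$, and the construction can be done on each of them. So assume that $\Omega$ is connected. Define
\[
Z(w):=\int_0^w\frac{\de r}{|r|+\eps},\qquad\Theta(w):=\max\Big\{-1,\min\Big\{1,\frac{Z(w)-2j}j\Big\}\Big\},
\]
and let $\bar\Theta$ be a primitive of $\Theta$. The function $\Theta$ is non-decreasing and has a unique zero, which lies in $(0,1)$ for small $\eps$.

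\textbf{Step 1} (A fixed point). For $\phi\in C(\Omega)$, let $\phi^*$ be its truncation between $f-1$ and $f+1$. Let $\tilde F$ correspond to $\tilde g_\eps$, and put
\[
d_\phi(x,y):=\inf\int\tilde F(\phi^*(\sigma),\sigma,\dot\sigma),
\]
the infimum being over Lipschitz curves in $\Omega$ from $x$ to $y$. This is an asymmetric distance, uniformly comparable to the intrinsic distance of $\Omega$. Minimizing curves exist and have length at most $C$. Let $\mathcal S(\phi)$ be the set of maximizers of the concave functional
\[
\mathcal J(\psi):=\int(\psi-f)\,\de(\mu_1^\eps-\mu_0^\eps)-\frac12\int\bar\Theta(\psi-f)\,\de(\mu_0^\eps+\mu_1^\eps)
\]
among the functions with $\psi(y)-\psi(x)\le d_\phi(x,y)$ for all $x,y$.

The competitors are equi-Lipschitz and $\bar\Theta(w)\to\infty$ as $|w|\to\infty$. Hence $\mathcal S(\phi)$ is non-empty, convex and compact. Adding constants to a maximizer shows that
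\begin{equation}\label{E:mass}
\int\Theta(\psi-f)\,\de(\mu_0^\eps+\mu_1^\eps)=0,
\end{equation}
so that $\psi-f$ takes a value in $(0,1)$ somewhere. Therefore all the sets $\mathcal S(\phi)$ lie in one compact convex subset of $C(\Omega)$. If $\phi_k\to\phi$ uniformly, then $d_{\phi_k}/d_\phi\to1$ uniformly off the diagonal, so $\mathcal S$ has closed graph. By the Kakutani--Fan--Glicksberg theorem~\cite{Gli}, there is $\psi\in\mathcal S(\psi)$. Put $w:=\psi-f$, and write $\Theta$ for $\Theta\circ w$.

By~\eqref{E:mass}, the measures $(1+\frac\Theta2)\mu_0^\eps$ and $(1-\frac\Theta2)\mu_1^\eps$ have the same mass. The first-order condition for $\mathcal J$ says that $\psi$ is a Kantorovich potential between them for the cost $d_\psi$. By Kantorovich duality~\cite[Th.~5.10]{Vil}, they have a coupling $\pi$ concentrated on $\{\psi(y)-\psi(x)=d_\psi(x,y)\}$.

Along every Lipschitz curve $\sigma$ in $\Omega$,
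\begin{equation}\label{E:sub}
(\psi\circ\sigma)'\le\tilde F(\psi^*(\sigma),\sigma,\dot\sigma)\quad\text{a.e.}
\end{equation}
Call $\sigma$ \emph{calibrated} if equality holds. Then $\pi$-a.e.\ pair is joined by a calibrated curve of length at most $C$. By~\eqref{E:sub} and Gronwall's lemma, a $\tilde g_\eps$-causal curve in $W$ that starts in $\{t\ge\psi\}$ stays there. Since chronological futures are open, $\tilde H$ is achronal in the interior of $W$.

\textbf{Step 2} (The logarithmic estimate). Along a calibrated curve, \eqref{E:F}, \eqref{E:achronal} and~\eqref{E:C0} give $(w\circ\sigma)'\ge-C(|w|+\eps)|\dot\sigma|$. If the curve has length at most $C$, then
\begin{equation}\label{E:new}
Z(w(\sigma_{s'}))\ge Z(w(\sigma_s))-C\qquad\text{for }s\le s'.
\end{equation}
Integrating against $\pi$, we get
\[
\int\Theta\Big(1-\frac\Theta2\Big)\de\mu_1^\eps\ge\int\Theta\Big(1+\frac\Theta2\Big)\de\mu_0^\eps-\frac Cj .
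\]
Along the projection of a $g$-causal curve in $D$, we have $(f\circ\sigma)'\ge F(f(\sigma),\sigma,\dot\sigma)$. Together with~\eqref{E:sub}, this gives the opposite bound $(w\circ\sigma)'\le C(|w|+\eps)|\dot\sigma|$, so $Z\circ w$ increases by at most $C$. Also, moving a point by $\eps$ changes $Z\circ w$ by at most $C$. Integrating against the causal coupling of $\mu_0$ and $\mu_1$, we get
\[
\int\Theta\,\de\mu_1^\eps\le\int\Theta\,\de\mu_0^\eps+\frac Cj .
\]
The two inequalities together yield
\begin{equation}\label{E:Theta}
\int\Theta^2\,\de(\mu_0^\eps+\mu_1^\eps)\le\frac Cj .
\end{equation}

\textbf{Step 3} (Restriction). Let $\Omega':=\{|\Theta|<1\}=\{j<Z\circ w<3j\}$. Let $\tilde\mu_0,\tilde\mu_1$ be the marginals of the normalized restriction of $\pi$ to $\Omega'\times\Omega'$. Then (a) follows from~\eqref{E:Theta}.

By~\eqref{E:new}, along a calibrated curve of length at most $C$ with endpoints in $\Omega'$ we have $j-C\le Z\circ w\le3j+C$. Its lift to the graph of $\psi$ therefore lies in $W_{j,\eps}$, where $\psi^*=\psi$, and is $\tilde g_\eps$-null. This proves (c), since null curves in $\tilde H$ project to calibrated curves of bounded length.

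For small $\eps$, those among these curves that join $\supp\mu_0^\eps$ to $\supp\mu_1^\eps$ avoid $\partial\Omega$. Otherwise, a subsequence of the lifts would converge to a $g$-causal curve from $\supp\mu_0$ to $\supp\mu_1$ passing above $\partial\Omega$, contrary to the choice of $\Omega$. So the lifts are null curves in the achronal set $\tilde H$, hence null pregeodesics of the smooth metric $\tilde g_\eps$. This completes the proof of (b).
\end{proof}

\section{From the null energy condition to displacement concavity}\label{S:forward}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{T:main}]
We keep the notation of Section~\ref{S:approx}, and write $|B|$ for the volume of a set $B\subset\Omega$.

\textbf{Step 1} (Approximate plans). Fix a large integer $j$. Apply Proposition~\ref{P:corrected} with $\Lambda=e^{4j}$, $\delta=1/j$, and a number $\alpha>0$ to be chosen. Apply Proposition~\ref{P:approx} to the resulting metrics $\tilde g_\eps$, and then Proposition~\ref{P:smooth} to $\tilde H$. We obtain plans $\nu_\eps$, with marginals $\tilde\mu_s$, carried by $\tilde g_\eps$-null geodesics in $W_{j,\eps}$. By~\eqref{E:C0}, all such geodesics satisfy $|\dot\gamma|\le C_1$ and $|\ddot\gamma|\le C|\dot\gamma|^2$, with constants independent of $j$, $\alpha$ and $\eps$.

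In particular $K\le C_1^2C_*$. One of the measures $\tilde\mu_0,\tilde\mu_1$ has bounded entropy, by Proposition~\ref{P:approx}(a). So~\eqref{E:smooth2} gives
\begin{equation}\label{E:apriori}
\Ent(\tilde\mu_s|\mm)\le C_2+(n-1)\,|\log(s(1-s))|,
\end{equation}
where $C_2$ depends on $j$, but not on $\alpha$ or $\eps$.

Let $B_\eps\subset\Omega$ be the $\sigma$-compact set of points above which some $\tilde g_\eps$-null geodesic $\gamma:[0,1]\to W_{j,\eps}$ has $\Ric(\tilde g_\eps)(\dot\gamma,\dot\gamma)<-2C_1^2/j$. Suppose that $x\in B_\eps$ along a sequence $\eps\to0$, and that $H$ is differentiable at $p=(f(x),x)$. By Proposition~\ref{P:corrected}(b), the corresponding geodesics have speed bounded away from zero. A subsequence converges in $C^1$ to a non-constant null curve in $H$ through $p$. Hence $p\in N_H$, and the limit velocity is a multiple of $L_p$ of norm at most $C_1$. By Proposition~\ref{P:corrected}(c), $p\notin E$. Fatou's lemma therefore gives
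\[
\limsup_{\eps\to0}|B_\eps|\le C\alpha .
\]

For sets $B$ of small volume, $\mu(B)\le(\Ent(\mu|\mm)+C)/|\log|B||$. So by~\eqref{E:apriori} we can choose first $\alpha$, and then $\eps=\eps_j$, so small that
\[
\int_0^1K\le\frac{2C_1^2}j+C_1^2C_*\int_0^1\tilde\mu_s(B_\eps)\,\de s\le\frac{3C_1^2}j .
\]
Write $\nu_j$ for the plan, $\Gamma_j$ for the Christoffel symbols of $\tilde g_{\eps_j}$, and $\UU_j$ for the entropy power of $\nu_j$ computed in this metric. By~\eqref{E:smooth1},
\begin{equation}\label{E:almost}
\UU_j(s)\ge(1-s)\UU_j(0)+s\,\UU_j(1)-C/j .
\end{equation}

Let $\mathcal L\subset\Omega$ be the set of $x$ such that $(f(x),x)$ is a Lebesgue point of $\partial g$. Let $\Gamma^H(x)$ be the Lebesgue value of $\Gamma$ there, extended by zero outside $\mathcal L$. By~\eqref{E:Gamma}, Proposition~\ref{P:corrected}(a) and Egorov's theorem, we may also require, in each of finitely many product charts, that:
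\begin{itemize}
\item $e^{4j}\eps_j\le1/j$ and $|\Gamma_j-\Gamma(g_{\eps_j})|\le1/j$;
\item $|\Gamma_j-\Gamma^H(x)|\le1/j$ at all points of $W_{j,\eps_j}$ above $x$, for all $x\in\mathcal L$ outside a set of volume at most $1/j$.
\end{itemize}

\textbf{Step 2} (The limit). The plans $\nu_j$ are carried by a bounded subset of $C^{1,1}$. Along a subsequence they converge weakly, as measures on $C^1([0,1];M)$, to a plan $\nu$. It joins $\mu_0$ to $\mu_1$ and is carried by curves in $H$ that are constant or null.

The projected reference measures have densities that converge uniformly on the layers $W_{j,\eps_j}$. The second term in~\eqref{E:entropy} converges as well; near constant curves this follows from~\eqref{E:ratio}. By lower semicontinuity of the entropy, $\UU_\nu(s)\ge\limsup_j\UU_j(s)$. If $\mu_i$ has finite entropy, then $\UU_j(i)\to\UU_\nu(i)$, by Proposition~\ref{P:approx}(a) and dominated convergence. If not, $\UU_\nu(i)=0\le\UU_j(i)$. So~\eqref{E:almost} gives~\eqref{E:NCe}.

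\textbf{Step 3} (The geodesic equation). By Skorokhod's theorem, we may realize $\nu_j$ and $\nu$ as the laws of random curves $\gamma^j,\gamma$ with $\gamma^j\to\gamma$ in $C^1$ almost surely. Then $\ddot\gamma^j\to\ddot\gamma$ weakly$^*$ in $L^\infty$. By~\eqref{E:Gamma}, the vector $-\ddot\gamma^j_s$ is within $o(1)$ of an average of $\Gamma(\dot\gamma_s,\dot\gamma_s)$ over a shrinking neighborhood of $\gamma_s$. This gives (G1).

Let $x^j_s,x_s\in\Omega$ be the projections of $\gamma^j_s,\gamma_s$. By~\eqref{E:almost}, for each $s\in(0,1)$ the laws of $x^j_s$ have bounded entropy for large $j$, hence uniformly integrable densities. By Lusin's theorem, $\mathbf 1_{\mathcal L}(x^j_s)\to\mathbf 1_{\mathcal L}(x_s)$ and $\Gamma^H(x^j_s)\to\Gamma^H(x_s)$ in probability. By the choice of $\eps_j$, on the set $\{x_s\in\mathcal L\}$ we get
\[
\ddot\gamma^j_s\to-\Gamma^H(x_s)(\dot\gamma_s,\dot\gamma_s)
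\]
boundedly and in measure, for the product of the probability with $\de s$. This identifies the weak limit and gives (G2). Hence $\nu$ is a null-geodesic plan.
\end{proof}

\section{From light-cones to the distributional energy condition}\label{S:converse}

We begin with a quantitative statement for almost flat metrics. Write points of $\R^n$ as $(t,x)$, let $\eta$ be the standard Minkowski metric, and put $e=e(z):=(|z|,z)$ for $z\in\R^{n-1}$. Fix a smooth probability density $\chi$ supported in the unit ball $B_1\subset\R^n$. Fix also a probability density $\rho=\varphi^4$ on $\R^{n-1}$, where $\varphi\ge0$ is smooth and supported in $\{1\le|z|\le2\}$. Constants may depend on $\chi$ and $\varphi$.

\begin{proposition}\label{P:linear}
Let $g=\eta+h$ on $B_{10}$, with $h(0)=0$ and $|\partial h|\le\eps$ for a small $\eps$. For $p=(t_p,x_p)\in B_1$, let $c_p(z)$ be the point of the light-cone of $p$ above $x_p+z$. Assume that for each such $p$ there is a null-geodesic plan $\nu$ in the cone, from $\delta_p$ to $(c_p)_\sharp(\rho\,\de z)$, with $\UU_\nu(s)\ge s\,\UU_\nu(1)$ for all $s$. Then, in the sense of distributions,
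\begin{equation}\label{E:linear}
\iiint r^2\log\tfrac1r\;\chi(p)\,\rho(z)\,\Ric'(h)(e,e)(p+re)\,\de r\,\de z\,\de p\ge-C\big(\eps\|\partial h\|_{L^1(B_{10})}+\eps^4\big),
\end{equation}
where $r$ ranges over $(0,1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (Dependence on the vertex). The time coordinate of $c_p(z)$ is the earliest arrival time of the solutions of $\dot t=F(t,\sigma,\dot\sigma)$, starting from $t_p$, over all spatial curves $\sigma$ from $x_p$ to $x_p+z$. It equals $t_p+|z|+O(\eps)$. By Gronwall's lemma it is a bi-Lipschitz function of $t_p$ with derivative $1+O(\eps)$. Changing variables in $t_p$, for every bounded measurable $S$ and $|z|\le3$ we obtain
\begin{equation}\label{E:vertex}
\int\chi(p)\,S(c_p(z))\,\de p=\int\chi(p)\,S(p+e(z))\,\de p+O\big(\eps\|S\|_{L^1}\big).
\end{equation}
Moreover, for a.e.\ $p$, almost every point of the cone of $p$ is a Lebesgue point of $\partial g$. Fix such a $p$ and the corresponding plan, and write $\Ex$ for integration with respect to $\nu$. The measures $\mu_r$, $r>0$, are absolutely continuous. By (G2), $\nu$-a.e.\ $\gamma$ solves the geodesic equation at a.e.\ time, and $g$ is differentiable at the corresponding points.

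\textbf{Step 2} (Expansion of the entropy inequality). Let $Z_s$ be the spatial part of $(\gamma_s-p)/s$, so that $\gamma_s=c_p(sZ_s)$ and $Z_1$ has density $\rho$. Let $G(s,r):=\min\{s,r\}(1-\max\{s,r\})/s\in[0,1]$. The geodesic equation gives
\begin{equation}\label{E:Z}
Z^i_s-Z^i_1=\int_0^1G(s,r)\,\Gamma^i(\dot\gamma_r,\dot\gamma_r)\,\de r .
\end{equation}
Thus $Z_s=Z_1+O(\eps)$, $\dot\gamma_r=e(Z_r)+O(\eps)$, and all the $Z_s$ lie in the annulus $\mathcal A:=\{\frac12<|z|<3\}$.

On $\mathcal A$ put $\tilde\rho:=\rho+\eps^4$, $\psi:=\log\tilde\rho$ and $\tilde\varphi:=\varphi+\eps$. Then $|\nabla\psi|\le C\tilde\varphi^{-1}$ and $|\nabla^2\psi|\le C\tilde\varphi^{-2}$, and $\tilde\varphi$ changes by a bounded factor over distances $O(\eps)$. Let $D_s$ be the entropy of the law of $Z_s$ relative to $\tilde\rho\,\de z$. We take $T=\partial_t$, as Remark~\ref{R:compatible} allows. Then
\[
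\Ent(\mu_s|\mm)=D_s+\Ex\,\psi(Z_s)-(n-1)\log s-\Ex\log\sqrt{|\det g|}(\gamma_s),
\]
and $D_1\le0$. The hypothesis $\EE_\nu(s)\le\EE_\nu(1)-(n-1)\log s$ therefore gives
\begin{equation}\label{E:D}
D_s\le\Ex\big[\psi(Z_1)-\psi(Z_s)\big]-\Ex\int_s^1\frac{\de}{\de r}\log\frac{\sqrt{|\det g|}(\gamma_r)}{|g(T,\dot\gamma_r)|}\,\de r .
\end{equation}
In particular $D_s$ is bounded above, uniformly in $s$.

Along a geodesic, $\frac{\de}{\de r}g(T,\dot\gamma)=\frac12\partial_tg(\dot\gamma,\dot\gamma)$. So the integrand in~\eqref{E:D} equals $S+O(\eps|\partial h|)$, evaluated at $z=Z_r$ and at the point $\gamma_r$, where
\[
S:=\tfrac12\partial_e\tr_\eta h+\frac{\partial_th(e,e)}{2|z|}.
\]
To the first term of~\eqref{E:D} we apply the mean value theorem and~\eqref{E:Z}. Inside the integral we replace the intermediate value of $\nabla\psi$ by $\nabla\psi(Z_r)$, which costs $C\eps\tilde\varphi(Z_r)^{-2}$. With $\Gamma'$ the linearized Christoffel symbols of $h$, we find
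\begin{gather*}
D_s\le\int_0^1\Ex\,Y_{s,r}(Z_r)\,\de r,\\
Y_{s,r}(z):=-G(s,r)\,\partial_i\psi(z)\,\Gamma'^{\,i}(e,e)-\mathbf 1_{\{r>s\}}S+C\eps\,\tilde\varphi(z)^{-2}|\partial h| ,
\end{gather*}
where $\partial h$ is evaluated at $c_p(rz)$. Note that $|Y_{s,r}|\le C\tilde\varphi^{-1}|\partial h|\le C$.

\textbf{Step 3} (Absorption). For a function $Y$ with $|Y|\le C$, the Gibbs variational inequality gives
\[
\Ex\,Y(Z_r)\le\frac12D_r+\frac12\Big(\int_{\mathcal A}e^{2Y}\tilde\rho-1\Big)\le\frac12D_r+\int_{\mathcal A}(Y+CY^2)\,\tilde\rho+C\eps^4 .
\]
Taking $Y=0$ shows that $D_r\ge-C\eps^4$. Now take $Y=Y_{s,r}$, integrate in $s$ and $r$, and absorb $\frac12\int D_r\,\de r$ in the left-hand side. Since $\tilde\rho\,\tilde\varphi^{-2}\le C$, $|\partial h|^2\le\eps|\partial h|$ and $\tilde\rho\,\nabla\psi=\nabla\rho$, we obtain
\[
\int_0^1\!\!\int_0^1\!\!\int_{\mathcal A}\Big(-G(s,r)\,\partial_i\rho\,\Gamma'^{\,i}(e,e)-\mathbf 1_{\{r>s\}}\,\rho\,S+C\eps|\partial h|\Big)\,\de z\,\de r\,\de s\ge-C\eps^4 .
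\]
This inequality no longer involves the plan. We integrate it against $\chi(p)\,\de p$. By~\eqref{E:vertex}, we may drop the last term and evaluate $\partial h$ at $p+re$ instead of $c_p(rz)$, at the cost of an error $C\eps\|\partial h\|_{L^1}$.

\textbf{Step 4} (Identification of the linear term). It remains to show that the resulting expression is the left-hand side of~\eqref{E:linear}. Both are linear in $\partial h$ and continuous in $L^1$, so we may assume that $h$ is smooth. We have
\begin{gather*}
\Ric'(h)(e,e)=\partial_a\Gamma'^{\,a}(e,e)-\tfrac12\partial_e^2\tr_\eta h,\qquad\Gamma'^{\,a}(e,\partial_a)=\tfrac12\partial_e\tr_\eta h,\\
\eta(e,\Gamma'(e,V))=\tfrac12\partial_Vh(e,e),\qquad\frac{\partial e}{\partial z^i}=\frac{z_i}{|z|}\partial_t+\partial_i .
\end{gather*}
With all quantities evaluated at $p+re$, these identities give
\[
\frac{\partial}{\partial z^i}\big[\Gamma'^{\,i}(e,e)(p+re)\big]=r\Ric'(h)(e,e)+r\,\partial_rS+2S .
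\]
Since $r\partial_rS+2S=\partial_r^2\big(r\int_0^rS\big)$, we have $\int_0^1G(s,r)(r\partial_rS+2S)\,\de r=\int_s^1S\,\de r$. After an integration by parts in $z$, the terms containing $S$ therefore cancel. What is left is $\Ric'(h)(e,e)$ with the weight $r\int_0^1G(s,r)\,\de s=r^2\log\frac1r$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{T:main}]
Work in a chart, with a Lipschitz orthonormal frame $X_0,\dots,X_{n-1}$, $X_0$ future-directed. Let $\mathcal E(x)$ be the matrix of the frame, and put $X(z):=|z|X_0+z^iX_i$. Let $\phi\ge0$ be a test function. For $\tau>0$ and a point $x_0$, define the Lipschitz tensor
\[
S_{x_0,\tau}(x):=\frac{\phi(x)}{\tau^n|\det\mathcal E(x)|}\iint r^2\log\tfrac1r\;\rho(z)\,\chi\Big(\frac{\mathcal E(x)^{-1}(x-x_0)}\tau-re\Big)X(z)\otimes X(z)\,\de r\,\de z .
\]
Since $\chi$ is a probability density,
\begin{equation}\label{E:partition}
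\int S_{x_0,\tau}\,\de x_0=\frac19\,\phi\int\rho(z)\,X(z)\otimes X(z)\,\de z .
\end{equation}

Let $\omega_\tau(x_0)$ be the mean oscillation of $\partial g$ on $B_{C\tau}(x_0)$. It is bounded, and tends to zero for a.e.\ $x_0$ as $\tau\to0$. We make three changes of coordinates around $x_0$: a quadratic one that removes the mean value of $\partial g$ on this ball, the linear one given by $\mathcal E(x_0)$, and the dilation by $1/\tau$. After multiplication by $\tau^{-2}$, the metric takes the form $\eta+h$ with
\[
h(0)=0,\qquad|\partial h|\le C\tau,\qquad\|\partial h\|_{L^1(B_{10})}\le C\tau\big(\omega_\tau(x_0)+\tau\big).
\]
By global hyperbolicity, causal curves between points of $B_{10}$ have bounded length in the new coordinates. For small $\tau$, the light-cones of $M$ thus agree with those of $\eta+h$ in the region under consideration. So (iii) allows us to apply Proposition~\ref{P:linear} with $\eps=C\tau$.

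In the new coordinates, $\Ric-\Ric'(h)$ has the form $\partial(h\,\partial h)+\partial h\,\partial h$. The pairing $\langle\Ric,S_{x_0,\tau}\rangle$ becomes $\tau^{-2}$ times the pairing of $\Ric(\eta+h)$ with a tensor that is within $O(\tau)$, in $W^{1,\infty}$, of $\phi(x_0)$ times the test tensor of~\eqref{E:linear}. Each of these two discrepancies contributes $O(\tau^{-1}\|\partial h\|_{L^1})$. Hence
\[
\langle\Ric,S_{x_0,\tau}\rangle\ge-C\tau^{-2}\big(\tau\|\partial h\|_{L^1}+\tau^4\big)\ge-C\big(\omega_\tau(x_0)+\tau\big).
\]
Integrate over the bounded set of $x_0$ for which $S_{x_0,\tau}\neq0$, and let $\tau\to0$. By~\eqref{E:partition} and dominated convergence,
\[
\int\rho(z)\,\big\langle\Ric(X(z),X(z)),\phi\big\rangle\,\de z\ge0 .
\]
Letting $\rho$ concentrate at $z=(\frac32,0,\dots,0)$ gives $\Ric(X_0+X_1,X_0+X_1)\ge0$. Every Lipschitz null field is locally a Lipschitz multiple of $X_0+X_1$ for a suitable frame, and (i) follows.
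\end{proof}

\end{document}
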